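\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\title{Persistence of Normally Axiom A Laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide a conjecture of Berger that would unite the structural stability theorem of Robbin and Robinson with the theorem of Hirsch, Pugh and Shub on normally hyperbolic laminations. It concerns compact invariant laminations that are normally hyperbolic only over the non-wandering set and satisfy strong transversality. We prove that every such lamination persists as an immersed lamination, and that it persists as an embedded one if it is transversally $\C^1$. This covers $\C^1$ foliations, and bundles over structurally stable diffeomorphisms of any dimension. Without transverse regularity the conjecture is false: we give a counterexample on the three-torus. The positive results extend to noninvertible maps of Hilbert spaces.
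\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A basic task in the theory of dynamical systems is to find out which invariant objects survive a small perturbation. There are two classical answers. Robbin and Robinson \cite{Robbin,Robinson76} proved that a diffeomorphism of a closed manifold satisfying Axiom A and strong transversality (AS for short) is topologically conjugate to its $\C^1$-small perturbations. Hirsch, Pugh and Shub \cite{HPS} proved that a normally hyperbolic, plaque expansive lamination persists. The second theorem was later extended to endomorphisms \cite{Berger10}, and refined for skew products over hyperbolic maps \cite{IN}.

Each theorem allows something that the other forbids. The first requires hyperbolicity only on the non-wandering set, but admits no neutral direction. The second admits neutral directions along the leaves, but requires normal hyperbolicity everywhere. Hence neither applies to the product of a Morse-Smale diffeomorphism with the identity of a closed manifold. Perturbations of this product describe a Morse-Smale system weakly coupled to slow variables.

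Berger \cite{Berger09,Berger13} proposed a common generalization. A lamination is \emph{normally AS} if it is normally hyperbolic over the non-wandering set and the stable and unstable manifolds of its leaves are transverse. He conjectured that such laminations are persistent, and proved it for bundles over a surface. For the orbit foliation of an AS flow, persistence is known under perturbations of the vector field \cite{Robinson74} and under numerical discretization \cite{Li}. We know of no result for bundles over a general AS diffeomorphism in dimension three or more.

Does every normally AS lamination persist? We show that the answer depends on its transverse regularity. The terms in the following statements are defined in Section \ref{secbasic}.

\begin{theorem}\label{main}
Let $f$ be a $\C^1$ diffeomorphism of a closed manifold $M$ that preserves a lamination $\F$ of a compact set $L\subset M$. Assume that $\F$ is normally AS, that is:
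\begin{enumerate}
\item[(H1)] the non-wandering set of $f|_L$ lies in a compact invariant union of leaves $\Lambda$ on which $\F$ is normally hyperbolic;
\item[(H2)] $\mathcal S(x)+\mathcal U(x)=T_xM$ for every $x\in L$, with $\mathcal S,\mathcal U$ as in \eqref{SU}.
\end{enumerate}
Then:
\begin{enumerate}
\item $\F$ is persistent as an immersed lamination;
\item if $\F$ is transversally $\C^1$, then $\F$ is persistent. This is the case if $L$ is a union of leaves of a $\C^1$ foliation, or if the tangent field of $\F$ is Lipschitz.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{counter}
There is a real analytic diffeomorphism $f$ of $\TT^3$ that preserves a foliation $\F$ by $\C^\infty$ curves, with continuous tangent field, such that:
\begin{enumerate}
\item $\F$ is normally AS, and the non-wandering set of $f$ consists of four closed leaves;
\item $\F$ is not persistent, even under real analytic perturbations that are small in the $\C^\infty$ topology.
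\end{enumerate}
\end{theorem}

The conjecture can be formulated with further requirements: that $\Lambda$ be plaque expansive and locally maximal, and that $L$ contain the intersections of the stable and unstable manifolds. Theorem \ref{main} does not need them, and the example of Theorem \ref{counter} meets them all. So the conjecture is false for arbitrary laminations, only the injectivity of the continuation can fail, and it does not fail for transversally $\C^1$ laminations. We do not decide the case of a merely H\"older tangent field.

Let us describe the proofs. We start from the argument by which Arrieta, Carvalho and Takaessu \cite{ACT}, following \cite{Robinson74,Pilyugin}, obtain Lipschitz shadowing on the attractor of a Morse-Smale semigroup. Transversality gives at each point a decomposition $S(x)\oplus U(x)$, whose summands are contracted in forward and in backward time respectively. This turns the search for an orbit near a pseudo-orbit into a contraction problem, even if the derivative is not surjective. We run this argument normally to the leaves, for pseudo-orbits that jump along the leaves (compare \cite{HPS,KT}). For a perturbation $g$ we look for maps $h$ and $\phi$ with
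\[
g\circ h=h\circ\phi,
\]
where $h$ is close to the inclusion and $\phi(x)$ lies near $f(x)$ on its leaf. Two new difficulties appear.
\begin{enumerate}
\item[(P1)] The shadowing orbit is not unique. It must be selected differentiably along the leaves and injectively across them.
\item[(P2)] The pseudo-orbits are orbits of the unknown map $\phi$. On $\C^1$ functions, composition with $\phi$ is not a small perturbation of composition with $f$.
\end{enumerate}
We handle both by turning the subspaces $S(x)$ and $U(x)$ into a smooth kernel of finite range. It inverts the linearized equation approximately, in norms weighted by the growth along the leaves, and it can be evaluated along the orbits of any $\phi$. Solving the equation with a right inverse, and proving injectivity through the supremum distance between orbits, are ideas of Robbin \cite{Robbin}. Smoothing the coefficients is an idea of Robinson \cite{Robinson76}. For leaves of dimension zero, see also \cite{BK} on endomorphisms and \cite{Tikh25,Tikh26} on discontinuous splittings in Banach spaces.

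In the counterexample, many closed leaves that pass near a saddle are linked with their neighbors. After the perturbation, linked leaves are forced to be almost aligned with one of the two axes of the saddle. An area estimate shows that this cannot hold for all of them.

Section \ref{secbasic} contains the definitions. Theorem \ref{main} is proved in Section \ref{secpos} and Theorem \ref{counter} in Section \ref{secneg}. Section \ref{secapp} gives applications to skew products and to Morse-Smale semigroups. Three elementary lemmas are left to the Appendix.

\section{Basic concepts and known facts}\label{secbasic}

Throughout, $X$ is a real Hilbert space of finite or infinite dimension, and $\mathcal L(X)$ is its algebra of bounded operators. Closed manifolds are regarded as smooth submanifolds of Euclidean spaces.

\begin{definition}
A \textbf{lamination} $\F$ of dimension $c$ of a compact set $L\subset X$ is given by charts $\alpha:B^c\times\tau\to L$, where $B^c$ is an open ball of $\R^c$ and $\tau$ is a metric space. Each chart is a homeomorphism onto an open subset of $L$. The maps $\alpha(\cdot,t)$, called plaques, are $\C^1$ embeddings whose derivative is continuous in both variables, and changes of charts locally send plaques to plaques. If $L$ is a closed manifold, $\F$ is a \textbf{foliation}. It is a $\C^1$ foliation if its plaques are locally the fibers of $\C^1$ submersions.
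\end{definition}

We write $E_x$ for the tangent space of the leaf of $x$, and $\F_r(x)$ for the ball of radius $r$ about $x$ in that leaf. On small such balls the distance in the leaf is at most twice the distance in $X$. A continuous map $w:L\to X$ is of class $\C^1_\F$ if it is $\C^1$ on each leaf and the derivative $D_xw:E_x\to X$ is continuous in $x\in L$. We put $\|w\|_1=\sup_x\|w(x)\|+\sup_x\|D_xw\|$.

A map $f$ \textbf{preserves} $\F$ if $f|_L$ is a homeomorphism of $L$ that sends each leaf diffeomorphically onto a leaf. Negative iterates are always taken in $L$. For $n\in\Z$ define
\[
b_n(x)=\max\{1,\|D_xf^n|_{E_x}\|\},\qquad \beta_n(x)=b_{-n}(f^nx).
\]
By the chain rule,
\begin{equation}\label{submult}
\beta_n(x)\le\beta_{n-j}(f^jx)\,\beta_j(x),\qquad n,j\in\Z .
\end{equation}

\begin{definition}
An \textbf{$\epsilon$-continuation} of $\F$ for a map $g$ is a pair $(h,\phi)$ of $\C^1_\F$ maps such that $\phi$ preserves $\F$ and
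\[
g\circ h=h\circ\phi,\qquad \|h-\id\|_1\le\epsilon,\qquad \phi(x)\in\F_\epsilon(fx)\ \ \forall x\in L .
\]
We say that $\F$ is \textbf{persistent as an immersed lamination} if, for every $\epsilon>0$, each $g$ sufficiently $\C^1$-close to $f$ has an $\epsilon$-continuation. It is \textbf{persistent} if moreover $h$ can be taken injective.
\end{definition}

If $h$ is injective and $\epsilon$ is small, then $h(\F)$ is a $g$-invariant lamination, and $g$ permutes its leaves as $f$ permutes those of $\F$. If also $L=M$, then $h$ is a homeomorphism of $M$ by invariance of domain, that is, a leaf conjugacy.

\begin{definition}
Let $f$ be a diffeomorphism of $M$ preserving $\F$. We say that $\F$ is \textbf{normally hyperbolic} on $\Lambda$ if there are a continuous invariant splitting $T_zM=E^s_z\oplus E_z\oplus E^u_z$, $z\in\Lambda$, and constants $C>0$, $\lambda\in(0,1)$ such that
\[
\beta_n(z)\|D_zf^n|_{E^s_z}\|\le C\lambda^n,\qquad \beta_{-n}(z)\|D_zf^{-n}|_{E^u_z}\|\le C\lambda^n,\qquad n\ge0 .
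\]
\end{definition}

For $x\in L$ we set
\begin{equation}\label{SU}
\begin{aligned}
\mathcal S(x)&=\{v\in T_xM:\dist(D_xf^nv,E_{f^nx})\to0\text{ as }n\to+\infty\},\\
\mathcal U(x)&=\{v\in T_xM:\dist(D_xf^nv,E_{f^nx})\to0\text{ as }n\to-\infty\}.
\end{aligned}
\end{equation}

\begin{remark}
Suppose that $x$ lies on the strong stable manifold $W^{ss}(z)$ of a point $z\in\Lambda$, and let $W^s$ be the stable manifold of the leaf of $z$ \cite{HPS}. Vectors outside $T_xW^s$ grow and align with $E^u$, whereas $E_{f^nx}$ approaches $E_{f^nz}$. Hence $T_xW^s=E_x\oplus T_xW^{ss}(z)=\mathcal S(x)$, and likewise for $\mathcal U(x)$. So (H2) is the strong transversality condition, written in the form used by Ma\~n\'e \cite{Mane} when the leaves are points.
\end{remark}

\begin{definition}\label{defreg}
The lamination $\F$ is \textbf{transversally $\C^1$} if for every $\eta>0$ there is $r>0$ such that
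\[
\dist\big((z-z')-(x-x'),E_x\big)\le\eta\,(\|x-x'\|+\|z-z'\|)
\]
whenever $x,x'\in L$, $\|x-x'\|\le r$, $z\in\F_r(x)$ and $z'\in\F_r(x')$.
\end{definition}

\begin{lemma}\label{lemreg}
Let $L\subset M$. If $L$ is a union of leaves of a $\C^1$ foliation of an open subset of $M$, or if $x\mapsto E_x$ is Lipschitz, then $\F$ is transversally $\C^1$.
\end{lemma}

\begin{proof}
In the first case the plaques are locally fibers of a $\C^1$ submersion $p$ defined on an open subset of the ambient Euclidean space. We have $p(x)-p(x')=p(z)-p(z')$. Linearizing both sides at $x$ gives
\[
D_xp\big((z-z')-(x-x')\big)=o(\|x-x'\|+\|z-z'\|)
\]
uniformly as $r\to0$, and $\ker D_xp=E_x$.

In the second case write the two plaques as graphs of maps $\psi,\psi'$ from a ball of $E_x$ of radius $O(r)$ to $E_x^\perp$. Their slopes tend to zero with $r$. The difference $d=\psi-\psi'$ satisfies $\|Dd\|\le C\|d\|$. By Gronwall's inequality, $d$ varies by at most $Cr\|x-x'\|$ on this ball, and the claim follows.
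\end{proof}

\section{Persistence of Normally AS Laminations}\label{secpos}

In this section $f$ is a $\C^1$ map from a neighborhood of $L$ in $X$ to $X$ that preserves $\F$. Neither $f$ nor its derivative has to be invertible. We first state a version of Theorem \ref{main} in this setting. We then build the kernel, solve the fixed point problem, and prove injectivity.

\subsection{The subspaces $S$ and $U$}

Let $A_x:X/E_x\to X/E_{fx}$ be the map induced by $D_xf$, and let $A^n_x=A_{f^{n-1}x}\cdots A_x$.

\begin{definition}\label{defsplit}
The map $f$ has a \textbf{normal splitting} at $x\in L$ if there are closed subspaces with $X/E_x=S(x)\oplus U(x)$, and bounded linear maps $J_n:U(x)\to X/E_{f^nx}$, $n\le0$, such that $J_0$ is the inclusion, $A_{f^{n-1}x}J_{n-1}=J_n$, and
\[
\lim_{n\to+\infty}\beta_n(x)\|A^n_x|_{S(x)}\|=0,\qquad \lim_{n\to-\infty}\beta_n(x)\|J_n\|=0 .
\]
\end{definition}

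No continuity, invariance or uniformity in $x$ is assumed.

\begin{theorem}\label{abstractthm}
Suppose that $f$ has a normal splitting at every point of $L$. Given $\epsilon>0$, every $\C^1$ map $g$ that is sufficiently $\C^1$-close to $f$ on a fixed neighborhood of $L$ has an $\epsilon$-continuation $(h,\phi)$. If $\F$ is transversally $\C^1$, the continuation can be chosen so that $h$ is injective whenever $g|_{h(L)}$ is injective.
\end{theorem}

The next lemma reduces Theorem \ref{main} to this statement. Let $\rho$ be the nearest point retraction onto $M$ in the ambient Euclidean space $X$.

\begin{lemma}\label{lemsplit}
Under (H1) and (H2), the map $f\circ\rho$ has a normal splitting at every $x\in L$.
\end{lemma}

\begin{proof}
We work first in the bundle $TM/E$ over $L$, on which $A$ is invertible. Over $\Lambda$ it is the sum of the images of $E^s$ and $E^u$. Choose $k$ such that, for $z\in\Lambda$,
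\[
\beta_k(z)\|A^k_z|_{E^s}\|\le\tfrac14,\qquad \|A^{-k}_z|_{E^u}\|\le\tfrac14 .
\]
Extend the splitting continuously to a neighborhood of $\Lambda$ in $L$, and fix a small $\eta>0$. Two properties hold at all points $z$ close enough to $\Lambda$. The map $A^k_z$ sends the cone $\{\|v^u\|\ge\eta\|v^s\|\}$ into the corresponding cone and at least doubles $\|v^u\|$ there. Outside the cone, $\beta_k(z)\|A_z^kv\|\le\frac12\|v\|$.

Let $v\in\mathcal S(x)/E_x$ be nonzero. Since $\dist(f^nx,\Lambda)\to0$ and $A^n_xv\to0$, the vector $A^n_xv$ is outside the cone for all large $n$. By \eqref{submult}, $\beta_n(x)\|A^n_xv\|\to0$. The same argument for $f^{-1}$ gives $\beta_n(x)\|A^n_xv\|\to0$ as $n\to-\infty$ for $v\in\mathcal U(x)/E_x$.

By (H2), $\mathcal S(x)/E_x$ has a complement $U(x)\subset\mathcal U(x)/E_x$ in $T_xM/E_x$. Take $J_n=A^n_x|_{U(x)}$ and $S(x)=(\mathcal S(x)/E_x)\oplus T_xM^\perp$. The last summand is annihilated by $D_x(f\circ\rho)$.
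\end{proof}

\subsection{A kernel of finite range}

Lemma \ref{lemproj} provides a smooth field of projections $q(x)$, defined near $L$, whose range $N_x$ is a complement of $E_x$ for $x\in L$. Let $Q_x$ be the projection onto $N_x$ along $E_x$, and let $P_x=I-Q_x$. These two depend only continuously on $x$. We identify $X/E_x$ with $N_x$ and write $A_x=Q_{fx}D_xf$.

The following proposition plays the part that the compatible subbundles play in \cite{ACT,Robinson74}.

\begin{proposition}\label{green}
There are continuous maps $G_n:L\to\mathcal L(X)$, $n\in\Z$, and constants $C,\gamma>0$ such that $G_n(x)X\subset N_{f^nx}$ and
\[
G_{n+1}(x)-A_{f^nx}G_n(x)=\delta_{n0}\,Q_{fx},\qquad \beta_n(x)\|G_n(x)\|\le Ce^{-\gamma|n|}.
\]
\end{proposition}

\begin{proof}
Call a kernel any family $R=(R_n)_{n\in\Z}$ of continuous maps $L\to\mathcal L(X)$. Put
\[
(R*R')_n(x)=\sum_jR_{n-j}(f^jx)R'_j(x),\qquad
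\|R\|_\gamma=\sup_{x\in L}\sum_ne^{\gamma|n|}\beta_n(x)\|R_n(x)\| .
\]
By \eqref{submult}, the kernels of finite norm form a Banach algebra for each $\gamma\ge0$. Write $(\partial G)_n(x)=G_{n+1}(x)-A_{f^nx}G_n(x)$ and $\mathbf Q_n(x)=\delta_{n0}Q_{fx}$. Then $\partial(G*R)=(\partial G)*R$.

Fix $a\in L$. Take the normal splitting at $fa$, with projections $P_S$ and $P_U$, and set
\[
G_n^a=A_{fa}^{n-1}P_SQ_{fa}\quad(n\ge1),\qquad G^a_n=-J_{n-1}P_UQ_{fa}\quad(n\le0).
\]
This sequence solves the required equation at $a$, and $\beta_n(a)\|G^a_n\|\to0$ as $|n|\to\infty$. Define $\widetilde G^a_n(x)=Q_{f^nx}G^a_n$ for $|n|\le m_a$, and $\widetilde G^a_n=0$ otherwise. At $x=a$ the error $\mathbf Q-\partial\widetilde G^a$ has only the terms $n=m_a$ and $n=-m_a-1$. Hence, for large $m_a$,
\[
\sum_n\beta_n(x)\|(\mathbf Q-\partial\widetilde G^a)_n(x)\|<\tfrac12
\]
at $x=a$, and by continuity for all $x$ near $a$.

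Combine finitely many of the $\widetilde G^a$ with a partition of unity on $L$. We obtain a kernel $\widetilde G$ with finitely many nonzero terms such that $R=\mathbf Q-\partial\widetilde G$ satisfies $\|R\|_0\le\frac12$. As $R$ also has finitely many nonzero terms, $\|R\|_\gamma<1$ for some $\gamma>0$. The range of $R_n(x)$ lies in $N_{f^{n+1}x}$, so $\mathbf Q*R=R$. Therefore $G=\widetilde G*\sum_{k\ge0}R^{*k}$ has finite norm and satisfies $\partial G=(\mathbf Q-R)*\sum_{k\ge0}R^{*k}=\mathbf Q$.
\end{proof}

\begin{corollary}\label{finite}
There are $m\ge1$ and smooth maps $K_n$ from a neighborhood of $L$ to $\mathcal L(X)$, with $K_n=0$ for $|n|>m$, such that the operators
\[
\mathcal E_n(a)=\delta_{n0}\,q(fa)+Q_{fa}\big[D_af\,K_n(f^{-n}a)-K_{n+1}(f^{-n}a)\big]
\]
satisfy
\begin{equation}\label{err}
\sum_nb_{-n}(a)\|\mathcal E_n(a)\|\le\tfrac18,\qquad\forall a\in L .
\end{equation}
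\end{corollary}

\begin{proof}
First take $K_n(x)=G_n(x)q(fx)$ for $|n|\le m$. Then $\mathcal E_n=0$ unless $n=m$ or $n=-m-1$. Since $b_{-n}(a)=\beta_n(f^{-n}a)$, the sum in \eqref{err} is at most $Ce^{-\gamma m}$. Fix $m$ so that this is at most $\frac1{16}$. Then approximate the $K_n$ uniformly on $L$ by smooth maps, using a finite smooth partition of unity.
\end{proof}

\subsection{The fixed point}

From now on $m$ and the $K_n$ are fixed. We choose a small $\kappa>0$, then a much smaller $\delta>0$, and we assume $\|g-f\|_{\C^1}\le\delta^2$. Constants $C$ do not depend on $\kappa$, $\delta$ or $g$. The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in all other data.

A \emph{string} is a vector $\zeta=(x_n,w_n)_{|n|\le m+1}$ with entries in $X$, normed by its largest entry. For $a\in L$ let $\zeta_a=(f^na,0)_{|n|\le m+1}$. For $\zeta$ near $\zeta_a$ define
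\[
v_j=\sum_{|n|\le m}K_n(x_{j-n})w_{j-n}\quad(j=0,1),\qquad y=y(\zeta)=g(x_0+v_0)-v_1,
\]
\[
\Psi_a(\zeta)=\big(\Pi_{fa}(y),\ q(x_1)w_0+y-\Pi_{fa}(y)\big)\in X\times X .
\]
Here $\Pi_{fa}$ is the projection along $N$ onto the plaque $\F_{r_0}(fa)$, given by Lemma \ref{lemproj}.

\begin{lemma}\label{key}
There is $B\ge1$ with the following property. Put $\|(\xi,\xi')\|_*=\max\{B^{-1}\|\xi\|,\|\xi'\|\}$. If $\|\zeta-\zeta_a\|=O(\delta)$ and $\dot\zeta=(\dot x_n,\dot w_n)$ is a string with $\dot x_0\in E_a$, then
\[
\big\|D_\zeta\Psi_a\,\dot\zeta-(D_af\,\dot x_0,0)\big\|_*\le\frac18\max_n\frac{\|\dot w_n\|}{b_n(a)}+o(1)\|\dot\zeta\| .
\]
\end{lemma}

\begin{proof}
Suppose first that $g=f$ and $\zeta=\zeta_a$. All $w_n$ vanish, so
\[
\dot v_j=\sum_nK_n(f^{j-n}a)\dot w_{j-n},\qquad \dot y=D_af(\dot x_0+\dot v_0)-\dot v_1 .
\]
The derivative of $\Pi_{fa}$ at $fa$ is $P_{fa}$, and $D_af\,\dot x_0\in E_{fa}$. Therefore
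\[
D_{\zeta_a}\Psi_a\,\dot\zeta=\Big(D_af\,\dot x_0+P_{fa}(D_af\,\dot v_0-\dot v_1),\ \sum_n\mathcal E_n(a)\dot w_{-n}\Big).
\]
The second component is estimated by \eqref{err}, and the first by taking $B$ large. In the general case the derivative differs from this one by $o(1)$, by continuity and the compactness of $L$.
\end{proof}

Call a pair $(\phi,w)$ of $\C^1_\F$ maps \emph{admissible} if, for all $x\in L$ and $u\in E_x$, we have $\phi(x)\in\F_{r_0}(fx)$ and
\[
\|(\phi(x)-f(x),w(x))\|_*\le\delta,\qquad \|(D_x\phi\,u-D_xf\,u,\ D_xw\,u)\|_*\le\kappa\|u\| .
\]
By Lemma \ref{lemhomeo}, $\phi$ then preserves $\F$, and for $|n|\le m+1$,
\begin{equation}\label{iter}
\phi^nx\in\F_{C\delta}(f^nx),\qquad \|D_x\phi^n\|\le2b_n(x).
\end{equation}
The string of the pair at $x$ is $\zeta(x)=(\phi^nx,w(\phi^nx))_{|n|\le m+1}$. Define a new pair $\Gamma(\phi,w)$ by
\[
\Gamma(\phi,w)(x)=\Psi_x(\zeta(x)).
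\]
The kernel is evaluated along the orbit of $\phi$, and not of $f$. This is how we deal with (P2).

\begin{proposition}\label{fixed}
If $\kappa$ is small and $\delta$ is small enough in terms of $\kappa$, then $\Gamma$ has an admissible fixed point.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Gamma$ preserves admissibility.} The new pair is continuous, and its first component lies in $\F_{r_0}(fx)$. The string $\zeta(x)-\zeta_x$ has norm at most $C\delta$. Its entry $x_0$ is zero and its entries $w_n$ have norm at most $\delta$. Also $\Psi_x(\zeta_x)=(fx,0)+O(\delta^2)$. Integrating Lemma \ref{key} along the segment from $\zeta_x$ to $\zeta(x)$ gives
\[
\|\Psi_x(\zeta(x))-(fx,0)\|_*\le C\delta^2+\tfrac18\delta+o(1)\delta\le\delta .
\]

Locally $\Psi_x$ does not change when $x$ moves in its leaf. So the new pair is $\C^1_\F$, and its derivative at $x$ in the direction of a unit vector $u\in E_x$ is $D_{\zeta(x)}\Psi_x\,\dot\zeta$, where
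\[
\dot x_n=D_x\phi^nu,\qquad \dot w_n=D_{\phi^nx}w\,\dot x_n .
\]
By \eqref{iter}, $\|\dot w_n\|\le2\kappa b_n(x)$. Lemma \ref{key} shows that this derivative is within $\frac14\kappa+o(1)\le\kappa$ of $(D_xf\,u,0)$.

\emph{Step 2: $\Gamma$ is a contraction for the uniform distance.} Let two admissible pairs $(\phi,w)$ and $(\hat\phi,\hat w)$ be at distance $d$, measured with $\|\cdot\|_*$. By Lemma \ref{lemhomeo}, the points $\phi^nx$ and $\hat\phi^nx$ lie in the same small plaque, at distance at most $Cd$. They coincide for $n=0$. Thus
\[
\|w(\phi^nx)-\hat w(\hat\phi^nx)\|\le(1+C\kappa)d .
\]
By Lemma \ref{key}, the images of the two pairs are at distance at most $\frac18(1+C\kappa)d+o(1)d\le\frac12d$.

Consequently the iterates $(\phi_k,w^k)=\Gamma^k(f,0)$ converge uniformly. By Lemma \ref{lemhomeo}, so do the maps $\phi_k^n$ for $|n|\le m+1$. Hence the strings of these pairs converge uniformly to a continuous field of strings $\zeta^\infty(x)$.

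\emph{Step 3: the derivatives converge.} This is a form of the fiber contraction argument of \cite{HPS}. Extend each derivative along the leaves by zero on $E_x^\perp$, and let
\[
\omega=\limsup\ \sup_{\|u\|\le1}\big\|(D_x\phi_k\,u-D_{x'}\phi_l\,u,\ D_xw^ku-D_{x'}w^lu)\big\|_* ,
\]
where $k,l\to\infty$ and $\|x-x'\|\to0$. This number is finite. Choose sequences of indices $k+1,l+1$, of points $x,x'$ and of vectors $u$ that realize it. We may assume that $x$ and $x'$ converge to a point $a$.

Let $\dot\zeta$ be the derivative at $x$, applied to $u$, of the string of the $k$-th pair. Define $\dot\zeta'$ in the same way from $x'$ and the $l$-th pair. The planes $E_x$ vary continuously, and composition and inversion are Lipschitz operations on the isomorphisms involved. So $\dot x_0-\dot x_0'\to0$ and $\limsup\|\dot x_n-\dot x_n'\|\le C\omega$. Next,
\[
\dot w_n-\dot w_n'=\big(D_{\phi_k^nx}w^k-D_{\phi_l^nx'}w^l\big)\dot x_n+D_{\phi_l^nx'}w^l\,(\dot x_n-\dot x_n'),
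\]
and \eqref{iter} gives $\limsup\|\dot w_n-\dot w'_n\|\le(2b_n(a)+C\kappa)\,\omega$.

The derivatives of $\Psi_x$ and $\Psi_{x'}$ at the two strings have the same limit, namely $D_{\zeta^\infty(a)}\Psi_a$. Apply Lemma \ref{key} to $\dot\zeta-\dot\zeta'$, after replacing its entry $\dot x_0-\dot x_0'$ by zero. We obtain
\[
\omega\le\big(\tfrac14+C\kappa+o(1)\big)\,\omega,
\]
so $\omega=0$. Taking $x=x'$ shows that the derivatives of $(\phi_k,w^k)$ converge uniformly. The limit pair is therefore admissible, and it is fixed by Step 2.
\end{proof}

Let $(\phi,w)$ be this fixed point, and define
\begin{equation}\label{defh}
v(x)=\sum_{|n|\le m}K_n(\phi^{-n}x)\,w(\phi^{-n}x),\qquad h(x)=x+v(x).
\end{equation}
For the string $\zeta(x)$ we have $v_0=v(x)$ and $v_1=v(\phi x)$. The fixed point equation says that $\nu=y(\zeta(x))-\phi(x)$ belongs to $N_{\phi x}$ and that $w(x)=q(\phi x)w(x)+\nu$. Applying the projection $q(\phi x)$ to the last identity gives $\nu=0$. Hence
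\begin{equation}\label{eqs}
y(\zeta(x))=\phi(x),\qquad w(x)=q(\phi x)w(x).
\end{equation}
The first identity is $g\circ h=h\circ\phi$. Moreover $\|h-\id\|_1\le C(\kappa+\delta)$. Since $\kappa$ can be arbitrarily small, the first assertion of Theorem \ref{abstractthm} is proved.

\subsection{Injectivity}

\begin{proposition}\label{inj}
Let $\F$ be transversally $\C^1$ and let $\delta$ be small. If $h(\phi^nx)=h(\phi^nx')$ for all $n\in\Z$, then $x=x'$.
\end{proposition}

\begin{proof}
Write $x_n=\phi^nx$, $w_n=w(x_n)$ and $v_n=v(x_n)$ for $n\in\Z$. Use primes for the same quantities along the orbit of $x'$, and $\Delta$ for the differences. Let $d=\sup_n\|\Delta w_n\|$.

By hypothesis $\Delta x_n=-\Delta v_n$, so $\|\Delta x_n\|\le C\delta$. Since the $K_n$ are smooth and $\|w\|\le\delta$, formula \eqref{defh} gives $\|\Delta v_n\|\le Cd+C\delta\sup_j\|\Delta x_j\|$. Therefore
\begin{equation}\label{dx}
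\sup_n\|\Delta x_n\|\le Cd .
\end{equation}

Put $a=x_0$, and consider the following function of a string, with $a$ held fixed:
\[
\Theta(\zeta)=q(x_1)w_0+Q_{fa}\big(y(\zeta)-x_1\big).
\]
By \eqref{eqs}, $\Theta(\zeta(x))=w_0$ and $\Theta(\zeta(x'))=w_0'$. Both strings are within $C\delta$ of $\zeta_a$. As in Lemma \ref{key}, the derivative of $\Theta$ in this region is within $o(1)$ of
\[
\dot\zeta\mapsto Q_{fa}(D_af\,\dot x_0-\dot x_1)+\sum_n\mathcal E_n(a)\dot w_{-n}.
\]
By \eqref{err} and \eqref{dx},
\[
\|\Delta w_0\|\le\|Q_{fa}(D_af\,\Delta x_0-\Delta x_1)\|+\tfrac18d+o(1)d .
\]
Now $D_af\,\Delta x_0$ differs from $fx_0-fx_0'$ by $o(1)d$. Also $x_1\in\F_{C\delta}(fx_0)$ and $x_1'\in\F_{C\delta}(fx_0')$. Definition \ref{defreg}, applied to these four points, shows that the first term on the right is $o(1)d$.

The same estimate holds at every time $n$. So $d\le(\frac18+o(1))d$, which forces $d=0$. By \eqref{dx}, $x=x'$.
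\end{proof}

Suppose that $g|_{h(L)}$ is injective and $h(x)=h(x')$. From $g\circ h=h\circ\phi$ we get $h(\phi^nx)=h(\phi^nx')$ for all $n\in\Z$, and hence $x=x'$. This completes the proof of Theorem \ref{abstractthm}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lemsplit}, Theorem \ref{abstractthm} applies to $f\circ\rho$ and $g\circ\rho$. As $\phi$ is onto and $h\circ\phi=g\circ\rho\circ h$, the map $h$ takes values in $M$. Thus $g\circ h=h\circ\phi$, which is item (1). A map $g$ that is $\C^1$-close to $f$ is injective on $M$, so item (2) follows, with the help of Lemma \ref{lemreg}.
\end{proof}

\section{A Foliation That Does Not Persist}\label{secneg}

In this section we prove Theorem \ref{counter}. Let $\chi_t$ be the flow of $\dot s=-\sin2\pi s$ on $\TT=\R/\Z$, and let $\chi=\chi_1$. It has a hyperbolic sink at $0$ and a hyperbolic source at $\frac12$. On $\TT^3$ define
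\[
f(\theta,s,u)=(\theta,\chi s,\chi^{-1}u),\qquad g_t(\theta,s,u)=(\chi_t\theta,\chi s,\chi^{-1}u),\quad t>0 .
\]
These maps are real analytic, and $g_t\to f$ in the $\C^\infty$ topology as $t\to0$. The map $f_0=\chi\times\chi^{-1}$ is Morse-Smale, with four fixed points, one of which is a saddle at the origin.

\subsection{Construction of the foliation}

Fix a compact interval $I\subset(0,\frac14)$, with nonempty interior, whose iterates under $\chi$ are pairwise disjoint. Fix also a closed square $\Sigma$ in the interior of $I\times I$. For large $n$, triangulate the plane by equilateral triangles of side $1/n$, and let $\mathcal K_n$ be the complex formed by the triangles that meet $\Sigma$. For a loop $\gamma$ in $\R^2\setminus\{0\}$, let $\operatorname{wind}\gamma$ be its winding number.

\begin{lemma}\label{braid}
For large $n$ there is a smooth vector field $Y_n(\theta,\cdot)$, depending on $\theta\in\TT$ and supported in a compact subset of the interior of $I\times I$, such that:
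\begin{enumerate}
\item $\|Y_n\|_\infty\le C/n$;
\item for each vertex $p$ of $\mathcal K_n$, the solution $\gamma_p$ of $dz/d\theta=Y_n(\theta,z)$ with $\gamma_p(0)=p$ has period one and stays within $1/n$ of $p$;
\item $\operatorname{wind}(\gamma_p-\gamma_{p'})=1$ for every edge $[p,p']$ of $\mathcal K_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
To each edge associate the closed disc of radius $0.6/n$ about its midpoint. This disc contains the two ends of the edge and no other vertex. Color the edges with a number $k_0$ of colors, independent of $n$, so that discs of equal color are disjoint.

Divide $\TT$ into $k_0$ equal time intervals. During the $i$-th interval, rotate each disc of color $i$ about its center. The rotation is cut off radially near the boundary of the disc, and it turns the two ends of the edge through exactly one positive turn. This can be done smoothly with speed at most $C/n$, and it gives (1) and (2).

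During the interval that corresponds to $[p,p']$, the difference $\gamma_p-\gamma_{p'}$ turns once. During any other interval the two points describe closed loops in disjoint convex sets, each of which is a disc or a single point. Such an interval contributes nothing to the winding number.
\end{proof}

For $j\in\Z$ and large $n$ define
\[
\iota_{j,n}:I\times I\to\TT^2,\qquad \iota_{j,n}(s,U)=(\chi^js,\chi^{n-j}U).
\]
The images of these maps are pairwise disjoint boxes, and $f_0\circ\iota_{j,n}=\iota_{j+1,n}$. Let $Y(\theta,\cdot)$ be the push-forward of $Y_n(\theta,\cdot)$ on the image of $\iota_{j,n}$, and zero outside all the boxes.

There is $\sigma\in(0,1)$ such that $|(\chi^j)'|\le C\sigma^{|j|}$ on $I$. So on the image of $\iota_{j,n}$ we have
\[
\|Y\|\le\frac Cn\max\{\sigma^{|j|},\sigma^{|n-j|}\},
\]
which tends to zero as $|j|+n\to\infty$. Hence $Y$ is continuous.

A solution of $dz/d\theta=Y(\theta,z)$ that meets the interior of a box stays in it for all time, because $Y$ is smooth there and vanishes near the boundary. Every other solution is constant. Solutions are therefore unique and $\C^\infty$, and uniqueness implies continuous dependence on the initial data. Their graphs form a foliation $\F$ of $\TT^3$ with continuous tangent field $(1,Y)$. Since $Y$ is invariant under $f_0$, the map $f$ preserves $\F$.

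The non-wandering set of $f$ is $\Lambda=\TT\times\operatorname{Fix}(f_0)$. It consists of four closed leaves, on which $\F$ is normally hyperbolic. In particular it is locally maximal and plaque expansive. At each point, each of the vectors $\partial_s$ and $\partial_u$ tends to zero under forward or under backward iteration. Together with $E_x$ they span $T_x\TT^3$, so (H2) holds. This proves item (1) of Theorem \ref{counter}.

\subsection{The obstruction}

Item (2) is a consequence of the next statement.

\begin{proposition}
There is $\epsilon>0$ such that, for every $t>0$, no $\epsilon$-continuation $(h,\phi)$ of $\F$ for $g_t$ has $h$ injective.
\end{proposition}

\begin{proof}
Suppose that $h$ is injective. The smallness of $\epsilon$ required below depends only on $\F$ and $\Sigma$.

\emph{Step 1: the perturbed leaves are linked.} As $\|h-\id\|_1\le\epsilon$, the images of the leaves are locally graphs over $\theta$, with slope at most $C_0=\|Y\|_\infty+1$. For each $(\theta,z)\in\TT\times\TT^2$, exactly one point of $\F_{C\epsilon}(\theta,z)$ is sent by $h$ into $\{\theta\}\times\TT^2$. Denote its image by $(\theta,H_\theta z)$. Then $H$ is continuous, and $H_\theta$ moves points by at most $C\epsilon$. It is injective because $h$ is injective and the plaques through distinct points of $\{\theta\}\times\TT^2$ are disjoint.

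Fix a large $n$. For a vertex $p$ of $\mathcal K_n$, let $\ell_p$ be the closed leaf that is the graph of $\iota_{0,n}\circ\gamma_p$. Then $h(\ell_p)$ is the graph of
\[
(s_p(\theta),u_p(\theta))=H_\theta\big(\iota_{0,n}\gamma_p(\theta)\big)\in(-\tfrac12,\tfrac12)^2 .
\]
Put $U_p=\chi^{-n}u_p$ and $\Gamma_p=(s_p,U_p)$. We have
\[
h(f^n\ell_p)=g_t^n(h(\ell_p))=\{(\chi_{nt}\theta,\chi^ns_p(\theta),U_p(\theta)):\theta\in\TT\},
\]
and the last coordinate of $f^n\ell_p$ is the second coordinate of $\gamma_p$. We use $h(\ell_p)$ to control $s_p$, and $h(f^n\ell_p)$ to control $U_p$. This gives:
\begin{enumerate}
\item[(a)] $\|\Gamma_p(\theta)-p\|\le C\epsilon+2/n$ for all $\theta$;
\item[(b)] $s_p$ and $U_p\circ\chi_{nt}^{-1}$ are Lipschitz with constant $C_0$.
\end{enumerate}
The maps $(s,u)\mapsto(s,\chi^{\pm n}u)$ are isotopic to the identity through homeomorphisms of $(-\frac12,\frac12)^2$. So they preserve the winding number of the difference of two loops. The family $H_\theta$ does too, by Lemma \ref{lemwind}. Lemma \ref{braid} then yields:
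\begin{enumerate}
\item[(c)] $\operatorname{wind}(\Gamma_p-\Gamma_{p'})=1$ for every edge $[p,p']$.
\end{enumerate}

\emph{Step 2: linked leaves are almost aligned.} Let $J=[\frac14,\frac34]$ and $J_n=\chi_{-nt/2}(J)$. The arcs $J_n$ and $\chi_{nt}(\TT\setminus J_n)=\chi_{nt/2}(\TT\setminus J)$ have length at most $\eta_n$, where $\eta_n\to0$ exponentially fast since $t>0$ is fixed. By (b), each $s_p$ varies by at most $C_0\eta_n$ on $J_n$. Likewise each $U_p$ varies by at most $C_0\eta_n$ on the closure of $\TT\setminus J_n$.

Let $\theta_n$ be an endpoint of $J_n$. Given an edge $[p,p']$, write $(\xi_1,\xi_2)=\Gamma_p(\theta_n)-\Gamma_{p'}(\theta_n)$. Suppose that $|\xi_1|$ and $|\xi_2|$ both exceed $2C_0\eta_n$. Then $s_p-s_{p'}$ has the sign of $\xi_1$ on $J_n$, and $U_p-U_{p'}$ has the sign of $\xi_2$ on the complement. So the loop $\Gamma_p-\Gamma_{p'}$ avoids the open quadrant opposite to $(\xi_1,\xi_2)$. Its winding number is then zero, contrary to (c). Therefore
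\begin{equation}\label{aligned}
\min\{|\xi_1|,|\xi_2|\}\le2C_0\eta_n\qquad\text{for every edge.}
\end{equation}

\emph{Step 3: an area estimate.} Let $\Phi_n$ be the map that is affine on each triangle of $\mathcal K_n$ and satisfies $\Phi_n(p)=\Gamma_p(\theta_n)$ at the vertices. For each triangle, two of its three edges satisfy \eqref{aligned} with the same coordinate. Its image therefore lies in a strip of width $4C_0\eta_n$, and has area at most $C\eta_n$. There are at most $Cn^2$ triangles, so
\[
\operatorname{area}\Phi_n(\Sigma)\le Cn^2\eta_n\to0 .
\]

On the other hand, let $l$ be the side of $\Sigma$. By (a), $\|\Phi_n(z)-z\|\le l/4$ on $\Sigma$ when $\epsilon$ is small and $n$ is large. If $y$ lies in the concentric square of side $l/2$, then $z\mapsto y+z-\Phi_n(z)$ maps $\Sigma$ into itself. By Brouwer's theorem it has a fixed point, that is, $y\in\Phi_n(\Sigma)$. Thus $\operatorname{area}\Phi_n(\Sigma)\ge l^2/4$, a contradiction.
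\end{proof}

\begin{remark}
By item (1) of Theorem \ref{main}, the maps $g_t$ do have immersed continuations of $\F$ for small $t$. The proposition shows that their plaques must meet.
\end{remark}

\section{Applications}\label{secapp}

Our first application removes the restriction to surfaces from the theorem on bundles in \cite{Berger09}.

\begin{corollary}
Let $p:M\to M_0$ be a surjective $\C^1$ submersion of closed manifolds. Let $f$ and $f_0$ be $\C^1$ diffeomorphisms with $p\circ f=f_0\circ p$. Assume that $f_0$ is AS and that the fibration is normally hyperbolic over the non-wandering set of $f_0$. Then for every $g$ sufficiently $\C^1$-close to $f$ there is a homeomorphism $h$ of $M$, which is $\C^1$-close to the identity along the fibers, such that
\[
(p\circ h^{-1})\circ g=f_0\circ(p\circ h^{-1}).
\]
In particular, let $F$ be a closed manifold. Every $\C^1$-small perturbation of $f_0\times\id_F$ is topologically conjugate to a skew product over $f_0$ whose fiber maps are $\C^1$ diffeomorphisms.
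\end{corollary}

\begin{proof}
The components of the fibers form a $\C^1$ foliation. Hypothesis (H1) holds with $\Lambda$ the preimage of the non-wandering set of $f_0$. The derivative of $p$ identifies the action of $Df$ on $TM/E$ with that of $Df_0$, so (H2) follows from the strong transversality of $f_0$. Theorem \ref{main} gives a homeomorphism $h$ with $h^{-1}\circ g\circ h=\phi$, and $p\circ\phi=f_0\circ p$.
\end{proof}

The same proof shows that the bundle over a compact invariant set $K\subset M_0$ is persistent, provided that it is normally hyperbolic over the non-wandering set of $f_0|_K$ and that strong transversality holds at the points of $K$.

The second application concerns a dissipative evolution equation weakly coupled to slow variables.

\begin{corollary}
Let $\{\mathcal T(t):t\ge0\}$ be a Morse-Smale semigroup in a Hilbert space $X$, in the sense of \cite[Section 2]{ACT}, with global attractor $\mathcal A$. Let $F$ be a closed manifold. Let $g$ be an injective $\C^1$ map of $X\times F$ that is sufficiently $\C^1$-close to $\mathcal T(1)\times\id_F$ on a fixed neighborhood of $\mathcal A\times F$. Then there is an embedding $h:\mathcal A\times F\to X\times F$, which is $\C^1$-close to the inclusion along $F$, such that $h(\mathcal A\times F)$ is $g$-invariant and $h^{-1}\circ g\circ h$ is a skew product over $\mathcal T(1)|_{\mathcal A}$.
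\end{corollary}

\begin{proof}
Embed $F$ in $\R^D$, and compose the maps with the nearest point retraction onto $F$ in the second variable. The sets $\{x\}\times F$ laminate $L=\mathcal A\times F$. This lamination is transversally $\C^1$, because short chords of $F$ are almost tangent to $F$. Here $\beta_n=1$.

For $x\in\mathcal A$, choose $n$ such that $\mathcal T(n)x$ lies on the local stable manifold of an equilibrium. Let $S_0(x)$ be the preimage under $D_x\mathcal T(n)$ of the tangent space to that manifold. It is closed and is contracted exponentially in forward time. The tangent space at $x$ to the unstable manifold through $x$ is finite dimensional and is contracted exponentially in backward time. By transversality these two spaces span $X$ \cite[Section 3.1]{ACT}.

Choose a complement $U$ of $S_0(x)$ inside the second space, and let $S$ be the sum of $S_0(x)$ and the normal space of $F$. This is a normal splitting. Theorem \ref{abstractthm} applies, and $h$ takes values in $X\times F$ as in the proof of Theorem \ref{main}.
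\end{proof}

\section{Appendix}

Here we prove the three auxiliary facts used above.

\begin{lemma}\label{lemproj}
There is a smooth field of projections $q(x)$, defined near $L$, whose range $N_x$ is a complement of $E_x$ for $x\in L$. There are also $r_0,r_1>0$ with the following property. For $a\in L$ and $\|y-a\|<r_1$, exactly one point $z=\Pi_a(y)\in\F_{r_0}(a)$ satisfies $y-z\in N_z$. The map $\Pi_a$ is $\C^1$, both $\Pi_a(y)$ and $D_y\Pi_a$ are continuous in $(a,y)$, and $D_a\Pi_a=P_a$. Locally, $\Pi_a$ does not change when $a$ moves in its leaf.
\end{lemma}

\begin{proof}
With a finite smooth partition of unity, approximate the orthogonal projection onto $E_x$ by a smooth field of self-adjoint operators. Let $\pi(x)$ be the spectral projection for the part of the spectrum near $1$, and let $q=I-\pi$.

For $z$ near $a$, the condition $y-z\in N_z$ is equivalent to $\pi(a)\pi(z)(y-z)=0$. At $y=z=a$, the derivative of the left side with respect to $z$ in the leaf is $-\pi(a)|_{E_a}$. This is an isomorphism onto the range of $\pi(a)$. The assertions follow from the implicit function theorem with parameters in a lamination chart, and from the compactness of $L$.
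\end{proof}

\begin{lemma}\label{lemhomeo}
Let $\phi$ be of class $\C^1_\F$, with $\phi(x)\in\F_{r_0}(fx)$ for all $x$. If $\|\phi-f\|_1$ is small, then $\phi$ preserves $\F$. For each fixed $n\in\Z$, we have $\|\phi^n-f^n\|_1\to0$ as $\|\phi-f\|_1\to0$. If $\hat\phi$ is another such map, then $\hat\phi^nx\in\F_r(\phi^nx)$ with $r=C_n\|\phi-\hat\phi\|_\infty$.
\end{lemma}

\begin{proof}
Fix a small $r'>0$. The map $f^{-1}\circ\phi$ sends $\F_{r'}(x)$ into $\F_{2r'}(x)$ and is $\C^1$-close to the identity there, uniformly in $x$. By the inverse function theorem it is a diffeomorphism of $\F_{r'}(x)$ onto a set that contains $x$. Every preimage of $x$ lies in $\F_{r'}(x)$. So $\phi$ is a continuous bijection of the compact set $L$, and a diffeomorphism on each leaf. The estimates follow by induction on $|n|$ from the chain rule and the uniform bounds on $D\phi^{\pm1}$.
\end{proof}

\begin{lemma}\label{lemwind}
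Let $\mathcal D=(-\frac14,\frac14)^2$. Let $H_\theta:\mathcal D\to\R^2$, $\theta\in\TT$, be a continuous family of injective maps with $\|H_\theta z-z\|<\frac18$. If $\gamma,\gamma'$ are loops in $\mathcal D$ with $\gamma(\theta)\ne\gamma'(\theta)$ for all $\theta$, then
\[
\operatorname{wind}\big(H_\theta\gamma(\theta)-H_\theta\gamma'(\theta)\big)=\operatorname{wind}(\gamma-\gamma').
\]
\end{lemma}

\begin{proof}
Let $e=(\gamma-\gamma')/\|\gamma-\gamma'\|$. Deform $(\gamma,\gamma')$ linearly to $(e/8,-e/8)$. The loops stay in $\mathcal D$ and their difference remains a positive multiple of $e$. Since $H_\theta$ is injective, neither winding number changes. For the final pair the difference has length $\frac14$, and $H_\theta$ changes it by less than $\frac14$. So the two winding numbers agree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} Arrieta, J. M., Carvalho, A. N. \& Takaessu Jr., C. R. Shadowing for infinite dimensional dynamical systems. arXiv:2502.08315 (2025).

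\bibitem{Berger09} Berger, P. Persistent bundles over a two dimensional compact set. arXiv preprint (2009).

\bibitem{Berger10} Berger, P. Persistence of laminations. \emph{Bulletin of the Brazilian Mathematical Society}. \textbf{41}, 259--319 (2010).

\bibitem{Berger13} Berger, P. Persistence of stratifications of normally expanded laminations. \emph{M\'emoires de la Soci\'et\'e Math\'ematique de France}. \textbf{134} (2013).

\bibitem{BK} Berger, P. \& Kocsard, A. Structural stability of the inverse limit of endomorphisms. arXiv:1306.6799 (2013).

\bibitem{HPS} Hirsch, M., Pugh, C. \& Shub, M. Invariant Manifolds. Lecture Notes in Mathematics 583. \emph{Springer} (1977).

\bibitem{IN} Ilyashenko, Yu. \& Negut, A. H\"older properties of perturbed skew products and Fubini regained. \emph{Nonlinearity}. \textbf{25}, 2377--2399 (2012).

\bibitem{KT} Kryzhevich, S. \& Tikhomirov, S. Partial hyperbolicity and central shadowing. \emph{Discrete and Continuous Dynamical Systems}. \textbf{33}, 2901--2909 (2013).

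\bibitem{Li} Li, M.-C. Structural stability of flows under numerics. \emph{Journal of Differential Equations}. \textbf{141}, 1--12 (1997).

\bibitem{Mane} Ma\~n\'e, R. Characterizations of AS diffeomorphisms. In Geometry and Topology, Lecture Notes in Mathematics 597, 389--394. \emph{Springer} (1977).

\bibitem{Pilyugin} Pilyugin, S. Shadowing in Dynamical Systems. Lecture Notes in Mathematics 1706. \emph{Springer} (1999).

\bibitem{Robbin} Robbin, J. A structural stability theorem. \emph{Annals of Mathematics}. \textbf{94}, 447--493 (1971).

\bibitem{Robinson74} Robinson, C. Structural stability of vector fields. \emph{Annals of Mathematics}. \textbf{99}, 154--175 (1974).

\bibitem{Robinson76} Robinson, C. Structural stability of $C^1$ diffeomorphisms. \emph{Journal of Differential Equations}. \textbf{22}, 28--73 (1976).

\bibitem{Tikh25} Tikhomirov, S. Generalized hyperbolicity for diffeomorphisms of Banach spaces. arXiv:2510.05499 (2025).

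\bibitem{Tikh26} Tikhomirov, S. Discontinuous generalized hyperbolicity and structural stability. arXiv:2610.04179 (2026).

\end{thebibliography}

\end{document}
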